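# A sharp bound on curvature concentration and branching at singularities of mean curvature flow of surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilmanen proved that a blowup of a smooth mean curvature flow of immersed surfaces of genus $g$ in $\mathbb R^n$ is a branched self-shrinker, and that curvature concentrates only on a discrete set. We prove that this set is finite, that $\int|A|^2$ concentrates in integer multiples of $4\pi$, and that the total concentration is at most $8\pi(\Theta+g-1)$, where $\Theta$ is the Gaussian density. The total branching order is at most $2(\Theta+g-1)$. The bounds hold in every codimension, and the concentration bound is attained by a finite-time singularity.

## 1. Introduction

### Setting

Let $\{M_t\}_{t\in[0,T)}$ be a smooth mean curvature flow of properly immersed surfaces in $\mathbb R^n$, $n\ge3$. Assume that $M_0$ has finite genus $g$ and that
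$$\operatorname{area}(M_0\cap B_R(x))\le D\pi R^2\qquad\text{for all }x,R.$$
These are the hypotheses of Ilmanen's main theorem [I]. Fix $y\in\mathbb R^n$ and put $M^\lambda_t=\lambda^{-1}(M_{T+\lambda^2t}-y)$. Let $\{\nu_t\}_{t<0}$ be a nonzero tangent flow, obtained along a sequence $\lambda_j\to0$.

Surfaces need not be connected or orientable. For a compact surface with $c$ components and $h$ boundary curves, the genus is defined by $\chi+h=2c-2g$. In general it is the supremum over compact subsurfaces. We write $\mu_\Sigma$ for the area measure of $\Sigma$ in $\mathbb R^n$, counted with multiplicity.

A *branched shrinker* is a proper conformal branched immersion of a nonempty surface $X$ without boundary, satisfying $H+x^\perp/2=0$. Let $b(X)\le\infty$ be the sum of the orders of its branch points, where $z\mapsto z^{m+1}$ has order $m$. Put
$$\Theta(X)=\frac1{4\pi}\int_Xe^{-|x|^2/4}.$$
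We call $X$ *planar* if its image is a union of planes through the origin.

### Previous results

**Ilmanen's theorem** ([I, Theorem 1, §4 and Lemma 8]). *There is a branched shrinker $X$ of genus at most $g$ with $\mu_X=\nu_{-1}$. The number $\Theta=\Theta(X)\le D$ is the Gaussian density of the flow at $(y,T)$. Along suitable slices $M^{\lambda_j}_{t_j}$ with $t_j\to-1$, the measures $|A|^2d\mu$ subconverge to a Radon measure $\sigma$. The shrinker is branched only over a discrete set $Q$ of atoms of $\sigma$, and*
$$\#(Q\cap B_R)\le C(n,D)\,(R^2+1+16\pi g).$$

Ilmanen announced that a later version would show that $Q$ is finite and that $\int|A|^2$ concentrates in multiples of $4\pi$. The version posted in 2026 does not contain these proofs, and I know of none elsewhere.

Much more is known for *embedded* surfaces in $\mathbb R^3$.

- Bamler and Kleiner [BK] proved multiplicity one for closed surfaces, so no concentration occurs. Sun, Wang and Xue [SWX] gave another proof.
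- Uniqueness of tangent flows is the subject of the preprint [O].
- The ends of the shrinkers are described in [W] and [SW].

Han and Wang [HW] treat embedded hypersurfaces under an assumed bound on the total curvature.

All these results use embeddedness and codimension one. In Ilmanen's generality concentration does occur, as in the Lagrangian neck pinches of Neves [N] and Wood [Wo]. Bubbling of closed Lagrangian shrinkers under an area bound was studied by Chen and Ma [CM]. A tangent flow, however, may have infinite area and infinite $\int|A|^2$. To my knowledge, Ilmanen's theorem has remained the best result for immersed surfaces in arbitrary codimension.

### New results

We say that smooth properly immersed surfaces $\Sigma_j$ without boundary *approximate* a branched shrinker $X$ if
$$\mu_{\Sigma_j}\rightharpoonup\mu_X\qquad\text{and}\qquad\int_{\Sigma_j\cap B_R}\Big|H+\frac{x^\perp}2\Big|^2\to0\quad\text{for every }R.$$
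Times $t_j<0$ are *good* if the surfaces $\Sigma_j=(-t_j)^{-1/2}M_{t_j}^{\lambda_j}$ approximate the shrinker in Ilmanen's theorem. Ilmanen's times are good, by [I, (21)]. After passing to a subsequence of $\lambda_j$, the constant sequence $t_j=t$ is also good for almost every $t<0$ (see §6).

**Theorem 1.** *Assume the hypotheses of Ilmanen's theorem. Every sequence of good times has a subsequence along which*
$$|A|^2\mu_{\Sigma_j}\rightharpoonup|A|^2\mu_X+4\pi\sum_pk_p\,\delta_p,\tag{1}$$
*where the sum is finite, the $k_p$ are positive integers, and*
$$\sum_pk_p\le2(\Theta+g-1).\tag{2}$$
*In particular $Q$ is finite, with $\#Q\le2(\Theta+g-1)$. Moreover*
$$b(X)\le2(\Theta+g-1).\tag{3}$$
*These inequalities are strict unless $X$ is planar.*

Theorem 1 follows from two statements that do not involve a flow.

**Theorem 2.** *A branched shrinker $X$ of genus at most $g$ satisfies (3) with $\Theta=\Theta(X)$. The inequality is strict unless $X$ is planar.*

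**Theorem 3.** *Suppose surfaces $\Sigma_j$ of genus at most $g$ approximate a branched shrinker $X$ of finite genus. Then (1) and (2) hold along a subsequence, with $\Theta=\Theta(X)$. The inequality is strict unless $X$ is planar.*

Theorems 2 and 3 are sharp for every integer $g\ge0$, and equality in (2) occurs at a finite-time singularity (§7). We do not bound the number of ends of $X$.

The main new ingredient is an explicit vector field $V$, defined on every branched shrinker, such that the Gauss curvature satisfies
$$K+\operatorname{div}V\le e^{-|x|^2/4}.$$
Its flux through large spheres matches the boundary terms in the theorems of Gauss–Bonnet and Fenchel. The idea of combining those two theorems and averaging over spheres is Ilmanen's [I, §1]. The proof of quantization uses the Chern–Lashof average over height functions [CL].

## 2. Preliminaries

### Branch points

In a conformal coordinate $z$, a branched shrinker $\iota$ is a harmonic map into the analytic metric $e^{-|x|^2/4}dx^2$. It is therefore real analytic. Near a branch point of order $m$ one has $\iota_z=z^ma(z)$, with $a$ smooth and $a(0)\ne0$. This is the standard consequence of the linear equation $\partial_{\bar z}\iota_z=\mathcal B\,\iota_z$, where $\mathcal B$ is a smooth matrix.

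Hence the tangent plane extends smoothly across the branch point, $|z|^m|A|$ is bounded, and $|A|^2$ is locally integrable. A vector field bounded by $C(1+|A|)$ has flux $O(\varepsilon)$ through $\{|z|=\varepsilon\}$. So branch points contribute nothing when the divergence theorem is applied to such fields. We use this without further comment.

### A classical identity

For a symmetric endomorphism $S$ of a plane, let $S^*=(\operatorname{tr}S)I-S$. Then $SS^*=(\det S)I$. For a function $u$ on a surface, the Bochner formula gives
$$\operatorname{div}\big((\nabla^2u)^*\nabla u\big)=2\det\nabla^2u-K|\nabla u|^2.$$
Since $\nabla|\nabla u|^2=2\nabla^2u\,\nabla u$, it follows that, where $\nabla u\neq0$,
$$\operatorname{div}W_u=-K,\qquad W_u:=\frac{(\nabla^2u)^*\nabla u}{|\nabla u|^2}.\tag{4}$$
The flux of $W_u$ across a curve is the rotation of $\nabla u$ relative to a parallel frame. The flux out of a small circle about a nondegenerate critical point therefore tends to $2\pi$ times the index $\pm1$ of $\nabla u$.

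### The Gauss–Bonnet–Fenchel functional

Let $\Sigma$ be a properly immersed surface or a branched shrinker. Throughout,
$$f=\frac{|x|^2}2,\qquad S=\nabla^2f=I+\langle A,x\rangle,\qquad\Sigma(s)=\{f\le s\}.$$
Where $\nabla f\ne0$, let $e_1=\nabla f/|\nabla f|$, complete it to an orthonormal frame $e_1,e_2$, and set
$$\Gamma=\big(S_{22}^2+|\nabla f|^2|A_{22}|^2\big)^{1/2}.$$
Where $\nabla f=0$, set $S_{22}=\Gamma=0$. Then $|S_{22}|\le\Gamma\le1+|x||A|$.

Fix a smooth nonincreasing function $\vartheta$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $F\ge8$ put $\varphi_F(s)=\vartheta(s/F)^2$ and
$$\mathcal E_\Sigma(F)=\int_\Sigma\varphi_F(f)\,K+\int_\Sigma|\varphi_F'(f)|\,(S_{22}+\Gamma).$$

**Lemma 4.** *Suppose $\Sigma$ has genus at most $g$ and $\Sigma(F)\ne\emptyset$. Then*
$$\mathcal E_\Sigma(F)\ge2\pi\big(2-2g+b(\Sigma(F))\big),\tag{5}$$
$$\int_{\Sigma(F)}|A|^2\le2\int_{\Sigma(2F)}|H|^2+16\pi g+\frac CF\operatorname{area}\Sigma(2F).\tag{6}$$

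Estimate (6) is a form of [I, Theorem 3].

*Proof.* Let $s$ be a regular value of $f$. The curve $\partial\Sigma(s)$ has geodesic curvature $k_g=S_{22}/|\nabla f|$. Its curvature vector in $\mathbb R^n$ is $\vec k=-k_ge_1+A_{22}$, which has length $\Gamma/|\nabla f|$. By the coarea and Gauss–Bonnet formulas,
$$\mathcal E_\Sigma(F)=\int_F^{2F}|\varphi_F'(s)|\Big[2\pi\big(\chi(\Sigma(s))+b(\Sigma(s))\big)+\int_{\partial\Sigma(s)}|\vec k|\Big]ds.$$
By Fenchel's theorem, each of the $h$ boundary curves has total curvature at least $2\pi$. Since $\chi+h\ge2-2g$, we obtain (5).

Substituting $2K=|H|^2-|A|^2$ in (5) gives
$$\tfrac12\int\varphi_F|A|^2\le\tfrac12\int\varphi_F|H|^2+4\pi g+2\int|\varphi_F'|(1+|x||A|).$$
On $\Sigma(2F)$ we have $2|\varphi_F'|(1+|x||A|)\le\frac14\varphi_F|A|^2+C/F$. This proves (6). ∎

Sections 3–5 prove the following upper bound.

**Proposition 5.** *Every branched shrinker $X$ of finite genus satisfies*
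$$\liminf_{F\to\infty}\mathcal E_X(F)\le4\pi\Theta(X),$$
*with strict inequality unless $X$ is planar.*

## 3. A divergence formula on shrinkers

Let $X$ be a branched shrinker of finite genus. Where $x\ne0$, put $\beta=|x^\perp|^2/|x|^2\in[0,1]$. The shrinker equation gives
$$|\nabla f|^2=2f(1-\beta),\qquad\Delta f=2-f\beta,\qquad|H|^2=\tfrac12f\beta .$$
Consequently the field $Y=\nabla f/(2f)$ satisfies
$$2f\operatorname{div}Y=(2-f)\beta.\tag{7}$$

By analyticity, each component of $X$ is of one of three types.

- $0<\beta<1$ almost everywhere.
- $\beta\equiv0$. Then $H=0$, and differentiating $x^\perp=0$ gives $A(\nabla f,\cdot)=0$. So $A=0$ and the component is planar.
- $\beta\equiv1$. Then $f$ is constant, and $\Delta f=0$ forces $f\equiv2$. We call such a component *spherical*.

**Lemma 6.** *We have $\operatorname{area}X(F)\le C_XF$ for $F\ge 8$, and*
$$\int_{\{f\ge1\}}\Big(\beta+\frac{|A|^2}f\Big)<\infty.$$

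*Proof.* Let $\psi(f)$ be the piecewise linear cutoff that vanishes outside $[4,2F]$ and equals $1$ on $[8,F]$. Since $\int\operatorname{div}(2\psi Y)=0$, formula (7) gives
$$\frac12\int_{\{8\le f\le F\}}\beta+\frac2F\int_{\{F\le f\le2F\}}(1-\beta)\le\frac12\operatorname{area}X(8).$$
So $\beta$ is integrable, and the area bound follows by dyadic summation. It follows that $|H|^2/f$ is integrable. Finally, apply (6) with $F=2^i$, multiply by $2^{-i}$, and sum over $i$. ∎

For the rest of this section we work on the non-spherical components. Where $0<\beta<1$, we have $\operatorname{tr}\langle A,x\rangle=-f\beta$. We may therefore define $\kappa$ and $\tau$ by
$$\langle A,x\rangle=\beta\begin{pmatrix}-\kappa&\tau\\ \tau&\kappa-f\end{pmatrix}\qquad\text{in the frame }e_1,e_2.$$
Let $A'$ be the component of $A$ orthogonal to $x^\perp$. It is trace free, because $H$ is parallel to $x^\perp$. On planar components put $\kappa=\tau=0$ and $A'=0$.

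Since $|x^\perp|^2=2f\beta$, the Gauss equation reads
$$-2fK=\beta(\kappa^2-f\kappa+\tau^2)+f|A'|^2.\tag{8}$$
We abbreviate
$$E=\kappa^2-f\kappa+f-1+\tau^2 .$$
Define
$$J=S-(1-\beta)I=\beta\begin{pmatrix}1-\kappa&\tau\\ \tau&1+\kappa-f\end{pmatrix},\qquad U=\frac{J^*\nabla f}{|\nabla f|^2}.$$
Then $\det J=-\beta^2E$ and $U+Y=W_f$.

**Lemma 7.** *For smooth functions $P(f,\beta)$ and $Z(f,\beta)$, we have almost everywhere*
$$\begin{aligned}2f\operatorname{div}(PU+ZY)={}&Pf|A'|^2+2f(1-\beta)Z_f\\&+\beta\Big[(P+2\beta P_\beta)E-P+2fP_f(1+\kappa-f)\\&\qquad\quad+(2-f)Z-2(1-\beta)Z_\beta(1-\kappa)\Big].\end{aligned}\tag{9}$$

*Proof.* By (4), (7) and (8),
$$2f\operatorname{div}U=-2fK-(2-f)\beta=\beta(E-1)+f|A'|^2.$$
Differentiating $|\nabla f|^2=2f(1-\beta)$ gives $f\nabla\beta=-J\nabla f$. Hence
$$\begin{aligned}\nabla f\cdot U&=\beta(1+\kappa-f),&\qquad2f\,\nabla\beta\cdot U&=-2\det J=2\beta^2E,\\ \nabla f\cdot Y&=1-\beta,&2f\,\nabla\beta\cdot Y&=-2\beta(1-\beta)(1-\kappa).\end{aligned}$$
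The product rule, together with (7), now gives (9). ∎

We will also need some elementary bounds. From $|H|^2\le2|A|^2$ and $|\langle A,x\rangle|^2\le2f\beta|A|^2$ we get
$$f\beta\le4|A|^2,\qquad\beta(\kappa^2+\tau^2)\le2f|A|^2,\qquad\beta|\kappa|\le3|A|^2.\tag{10}$$
The third bound follows by multiplying the first two. In particular, the right side of (9) is locally integrable on $\{f\ge1\}$.

## 4. The pointwise inequality

For $f\ge1$ define
$$q=\sqrt{1+(f^2-1)\beta}\in[1,f],\qquad\zeta=\frac1f-1,$$
$$P=\frac fq,\qquad Z=\frac\zeta q+2e^{-f/2}-\frac1f,\qquad\Xi=PU+ZY.$$
Set
$$V=\begin{cases}\dfrac{1-e^{-f/2}}f\,\nabla f,&f\le1,\\[2mm](1-P)U+(1-Z)Y=W_f-\Xi,&f\ge1.\end{cases}$$
Since $f^2-q^2=(f^2-1)(1-\beta)$, we have
$$(1-P)U=-\frac{f^2-1}{2fq(q+f)}\,J^*\nabla f.$$
Thus $V$ extends across the zeros of $\nabla f$, and it vanishes on spherical components. At $f=1$ we have $P=1$ and $Z=2e^{-1/2}-1$, so the two definitions agree. Therefore $V$ is locally Lipschitz away from branch points, and $|V|\le C(1+|A|)$ on compact sets.

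**Proposition 8.** *Almost everywhere on $X$,*
$$K+\operatorname{div}V\le e^{-f/2}.$$
*The inequality is strict almost everywhere on each non-planar component.*

*Proof.* We always have $K\le|H|^2/4=f\beta/8$. On a spherical component this gives $K\le1/4<e^{-1}$, as required. We now consider the other components.

**The region $f<1$.** By (7),
$$e^{-f/2}-K-\operatorname{div}V=\frac\beta f\big(2e^{-f/2}-2+f\big)-K\ge\frac\beta f\Big(\frac{f^2}4-\frac{f^3}{24}-\frac{f^2}8\Big).$$
This is nonnegative, and positive where $\beta>0$.

**The region $f>1$.** Here $K+\operatorname{div}V=-\operatorname{div}\Xi$ by (4). Using $q_\beta=(f^2-1)/(2q)$ and $q_f=f\beta/q$, we find
$$P+2\beta P_\beta=\frac f{q^3},\qquad P_f=\frac{1-\beta}{q^3},\qquad-2(1-\beta)Z_\beta=\frac{\zeta(f^2-q^2)}{q^3},$$
$$2f(1-\beta)Z_f+2fe^{-f/2}=\beta\Big[-\frac{2\zeta f^2(1-\beta)}{q^3}+\frac{2(f^2-q^2)}{fq(1+q)}+2fe^{-f/2}\Big].$$
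Insert these in (9) and use $\zeta f^2=f(1-f)$. The result is
$$2f\big(\operatorname{div}\Xi+e^{-f/2}\big)=\frac{f^2}q|A'|^2+\frac\beta{q^3}\Big[f\tau^2+f\kappa^2+\ell\kappa+\frac{q^2N}f\Big],\tag{11}$$
where
$$\ell=(1-\beta)\Big(f-1+\frac1f\Big)-f^2\beta,$$
$$N=1-2f+\frac{2(f^2-q^2)}{1+q}+\big(f-2+4fe^{-f/2}\big)q.$$
It suffices to show that the quadratic in $\kappa$ has negative discriminant, that is, $\ell^2<4q^2N$.

We first claim that
$$4fe^{-f/2}+\Big(\frac{2f}3+\frac1f\Big)>4\qquad\text{for }f\ge1.\tag{12}$$
The first summand increases up to $f=2$ and then decreases. The second is at least $2\sqrt{2/3}$, and it increases for $f\ge2$. This gives the following lower bounds, which prove (12).

| range of $f$ | $[1,3]$ | $[3,4.5]$ | $[4.5,6]$ | $[6,\infty)$ |
|---|---|---|---|---|
| $4fe^{-f/2}$ | $2.42$ | $1.89$ | $1.19$ | $0$ |
| $2f/3+1/f$ | $1.63$ | $2.33$ | $3.22$ | $4.16$ |

Now rewrite $N$ and use $1\le q\le f$, followed by (12):
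$$\begin{aligned}N&=1+\big(f-4+4fe^{-f/2}\big)q+\frac{2(f-q)(f-1)}{1+q}\\&\ge\Big(\frac1f+f-4+4fe^{-f/2}\Big)q+\frac{(f-q)^2}q\\&>\frac{fq}3+\frac{(f-q)^2}q.\end{aligned}$$
Hence
$$4q^2N>\tfrac43q^4+4(f-q)^2\ge\max\{q^4,f^2\}.$$
The last step uses $q\ge1$ and the Cauchy–Schwarz inequality $f^2\le\frac43q^2+4(f-q)^2$.

On the other hand, $\ell$ is the difference of a number in $[0,f]$ and the number $f^2\beta\in[0,q^2]$. So $\ell^2\le\max\{q^4,f^2\}<4q^2N$. ∎

## 5. The boundary term at infinity

Let $\mathcal D=e^{-f/2}-K-\operatorname{div}V\ge0$. On $\{F\le f\le2F\}$ we have $V\cdot\nabla f=S_{22}-\Xi\cdot\nabla f$ almost everywhere. Since $\int\operatorname{div}(\varphi_FV)=0$, it follows that
$$\mathcal E_X(F)=\int\varphi_Fe^{-f/2}-\int\varphi_F\mathcal D+\int|\varphi_F'|\,(\Xi\cdot\nabla f+\Gamma).\tag{13}$$

We estimate the last integrand. Put $\theta=1+\kappa-f$. Then
$$\begin{aligned}\Gamma^2&=\big(1+\beta(\theta-1)\big)^2+\beta(1-\beta)(\theta-1)^2+|\nabla f|^2|A'_{22}|^2\\&\le1-\beta+\beta\theta^2+2f|A'|^2.\end{aligned}$$
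Since $Z\le-1/q+2e^{-f/2}$, we also have
$$\Xi\cdot\nabla f=P\beta\theta+Z(1-\beta)\le\frac{f\beta\theta-(1-\beta)}q+2e^{-f/2}.$$
Now use $\Gamma\le(q^2+\Gamma^2)/(2q)$, $q^2=1-\beta+\beta f^2$ and $\theta+f=1+\kappa$. This gives
$$\begin{aligned}\Xi\cdot\nabla f+\Gamma&\le\frac{\beta(1+\kappa)^2+2f|A'|^2}{2q}+2e^{-f/2}\\&\le\frac{\beta\kappa^2+f|A'|^2}q+\beta+2e^{-f/2}.\end{aligned}\tag{14}$$
A second application of Lemma 7 controls the first term.

**Lemma 9.** *There is an absolute constant $C$ such that, for $F\ge8$,*
$$\int_{\{F\le f\le2F\}}\frac{\beta\kappa^2+f|A'|^2}q\le C\log F\int_{\{F/2\le f\le4F\}}|A|^2.$$

*Proof.* Put
$$q_0=\sqrt{1+F^2\beta},\qquad h(\beta)=\int_0^1\frac{du}{\sqrt{1+F^2\beta u^2}}.$$
Then
$$h+2\beta h'=\frac1{q_0},\qquad\frac1{q_0}\le h\le1,\qquad h(1)\le\frac{C\log F}F.$$
Let $\psi(f)\in[0,1]$ be smooth, equal to $1$ on $[F,2F]$ and supported in $(F/2,4F)$, with $|\psi'|\le C/F$. Define
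$$\tilde P=\psi(f)\big(h(\beta)-h(1)\big),\qquad\tilde Z=\psi(f)\,\frac{f(q_0-1)}{F^2},\qquad\tilde\Xi=\tilde PU+\tilde ZY.$$
The function $\tilde P/(1-\beta)$ is smooth. So $\tilde\Xi$ is smooth away from branch points, has compact support, and is bounded by a multiple of $1+|A|$. Hence $\int\operatorname{div}\tilde\Xi=0$.

On $\{F/2\le f\le4F\}$ we have
$$|\tilde P|+f|\tilde P_f|+|\tilde Z|\le C,\qquad f|\tilde Z_f|\le Cf\beta,\qquad2\tilde Z_\beta=\frac{\psi f}{q_0},\qquad\frac{f\beta}{q_0}\le4.$$
By (10) we also have $\beta|E|\le Cf|A|^2$.

Apply (9) to $\tilde P$ and $\tilde Z$. The terms $\psi h(1)f|A'|^2$ and $\psi h(1)\beta E$ are $O(\log F\,|A|^2)$. By (10), the terms
$$\beta\tilde P,\qquad\beta f\tilde P_f(1+\kappa-f),\qquad\beta(2-f)\tilde Z,\qquad f(1-\beta)\tilde Z_f$$
are $O(|A|^2)$. Therefore
$$2f\operatorname{div}\tilde\Xi=\psi hf|A'|^2+\frac{\psi\beta}{q_0}\big[E-(1-\beta)f(1-\kappa)\big]+O(\log F\,|A|^2).$$
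The bracket equals $\kappa^2+\tau^2-1+f\beta(1-\kappa)$. Its last two terms contribute $O(|A|^2)$, by (10) and the bound $f\beta/q_0\le4$. Thus
$$2f\operatorname{div}\tilde\Xi\ge\psi\,\frac{\beta\kappa^2+f|A'|^2}{q_0}-C\log F\,|A|^2.$$
Divide by $2f$ and integrate over $\{F/2\le f\le4F\}$. Since $q_0\le2q$ where $f\ge F$, the lemma follows. ∎

**Proof of Proposition 5.** Let
$$a_i=2^{-i}\int_{\{2^{i-1}\le f\le2^{i+2}\}}|A|^2.$$
Lemma 6 gives $\sum a_i<\infty$. Hence $i\,a_i\to0$ along a subsequence.

Take $F=2^i$ along this subsequence. By (14), Lemmas 6 and 9, and the bound $|\varphi_F'|\le C/F$, the last integral in (13) is at most
$$C\,i\,a_i+C_X\big(F^{-1}+e^{-F/2}\big),$$
which tends to $0$. Monotone convergence in (13) now yields
$$\liminf_{F\to\infty}\mathcal E_X(F)\le4\pi\Theta(X)-\int_X\mathcal D.$$
By Proposition 8, $\int_X\mathcal D\ge0$, with strict inequality unless $X$ is planar. ∎

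**Proof of Theorem 2.** Combine (5) with Proposition 5, noting that $b(X(F))$ increases to $b(X)$. ∎

## 6. Quantization and the concentration bound

**Proof of Theorem 3.** Write $\mu_j=\mu_{\Sigma_j}$ and $\mu=\mu_X$. Let $A_j$, $H_j$, $K_j$ be the curvatures of $\Sigma_j$. We regard second fundamental forms as elements of $(\mathbb R^n)^{\otimes3}$.

**Step 1: the defect measure.** The areas and the integrals of $|H_j|^2$ are locally uniformly bounded. By (6), so are the integrals of $|A_j|^2$. By Allard's compactness theorem [A], every subsequential varifold limit of $\Sigma_j$ is rectifiable. It has weight $\mu$, so $\Sigma_j\to X$ as varifolds.

We use Hutchinson's compactness theorem [Hu, §§4.4, 5.2, 5.3]. It says that if integral varifolds converge, and their second fundamental forms are locally bounded in $L^2$, then the limit has a unique generalized second fundamental form $A$, and
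$$\int\langle\Psi(x,T\Sigma_j),A_j\rangle\,d\mu_j\to\int\langle\Psi(x,TX),A\rangle\,d\mu\tag{15}$$
for every continuous, compactly supported tensor field $\Psi$ on the Grassmann bundle. Moreover, weighted $L^2$ norms are lower semicontinuous.

Here $A$ is the classical second fundamental form of $X$. Indeed, Hutchinson's defining identity is the divergence theorem for bounded vector fields, which holds on $X$. Different sheets of $X$ have the same tangent plane and the same $A$ almost everywhere on the set where they meet.

Pass to a subsequence such that
$$|A_j|^2\mu_j\rightharpoonup|A|^2\mu+\omega,$$
where $\omega\ge0$ is a Radon measure. The function $|x^\perp|^2$ is continuous on the Grassmann bundle, so the approximation hypothesis gives $|H_j|^2\mu_j\rightharpoonup|H|^2\mu$. Hence
$$K_j\mu_j\rightharpoonup K\mu-\tfrac12\omega.\tag{16}$$

**Step 2: $\omega$ is a locally finite sum of atoms with masses in $4\pi\mathbb N$.** Fix $a\in\mathbb R^n$. It has finitely many preimages in $X$, and the tangent plane of $X$ is continuous. By properness, there are a ball $B=B_\rho(a)$ and a nonempty open set $O\subset S^{n-1}$ such that the tangential part $v^\top$ is nowhere zero on $X\cap\bar B$, for every $v\in O$.

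Let $N_j(v)$ be the number of critical points of $u=\langle v,x\rangle$ on $\Sigma_j\cap B$, and put
$$I_j(v)=\int_{\Sigma_j\cap B}|A_j|\,|v^\top|^{-3/2}.$$
The map from the unit normal bundle to $S^{n-1}$ has Jacobian $|\det\langle A_j,v\rangle|$. By Sard's theorem, $u$ is a Morse function on every $\Sigma_j$ for almost every $v$. By the area formula,
$$\int_{S^{n-1}}N_j(v)\,dv\le C\int_{\Sigma_j\cap B}|A_j|^2\le C.$$
For a fixed $2$-plane, $|v^\top|^{-3/2}$ is integrable over $S^{n-1}$. So $\int I_j(v)\,dv\le C$ as well.

By Fatou's lemma we can choose $v\in O$, with $u$ Morse on every $\Sigma_j$, and a subsequence along which $N_j(v)+I_j(v)$ is bounded.

Let $\phi\in C_c^\infty(B)$. Apply (4) outside small disks about the critical points, and shrink the disks. This gives
$$\int_{\Sigma_j}\phi K_j-\int_{\Sigma_j}\nabla\phi\cdot W_u=2\pi\sum_{\nabla u(p)=0}\operatorname{ind}_p(\nabla u)\,\phi(p).\tag{17}$$
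The same identity holds on $X$ with right side zero, because $|W_u|\le C|A|$ on $X\cap\bar B$.

The field $W_u=\langle A_j,v\rangle^*v^\top/|v^\top|^2$ is linear in $A_j$, and
$$\int_{\Sigma_j\cap B\cap\{|v^\top|<\varepsilon\}}|W_u|\le\varepsilon^{1/2}I_j(v).$$
Cut off continuously near $\{v^\top=0\}$, apply (15), and let $\varepsilon\to0$. We obtain
$$\int_{\Sigma_j}\nabla\phi\cdot W_u\to\int_X\nabla\phi\cdot W_u.$$

By (16) and (17), the measure $-\omega/4\pi$ is, in $B$, a weak limit of sums of a bounded number of terms $\pm\delta_p$. It is therefore a finite integer combination of Dirac masses in $B$. Since $a$ was arbitrary and $\omega\ge0$, this proves (1) with a locally finite sum.

**Step 3: the limit of the functional.** Fix $F\ge8$. We claim that
$$\mathcal E_{\Sigma_j}(F)\to\mathcal E_X(F)-\tfrac12\int\varphi_F(f)\,d\omega.\tag{18}$$
By (16), it suffices to prove convergence of the integral of
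$$G(x,\Pi,A)=|\varphi_F'(f)|\,(S_{22}+\Gamma),$$
where $\Pi$ is the projection to the tangent plane and $S_{22}=1+\langle A(e_2,e_2),x\rangle$.

This function is defined for arbitrary tensors $A$, and it is uniformly Lipschitz in $A$. It is continuous outside the closed set $\{\Pi x=0,\ F\le f\le2F\}$. That set is null for the varifold $X$, by the list of component types in §3.

Given $\varepsilon>0$, choose a continuous, compactly supported tensor field $\hat A(x)$ with $\int_{X(3F)}|A-\hat A|^2<\varepsilon^2$. Expanding the square and using (15), we get
$$|A_j-\hat A|^2\mu_j\rightharpoonup|A-\hat A|^2\mu+\omega.$$
By Step 2, the set $\operatorname{spt}\omega\cap\{f\le2F\}$ is finite. It therefore has open neighborhoods whose closures have arbitrarily small $\mu$-measure. Apply Cauchy–Schwarz separately inside and outside such a neighborhood. This gives
$$\limsup_j\int_{\Sigma_j(2F)}|A_j-\hat A|\le C\varepsilon,$$
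with $C$ independent of $\varepsilon$.

Thus replacing $A_j$ and $A$ by $\hat A$ changes the integrals of $G$ by at most $C\varepsilon$ in the limit. The integrals of $G(x,\Pi,\hat A(x))$ converge, by varifold convergence. Letting $\varepsilon\to0$ proves (18).

**Step 4: conclusion.** Take $F$ so large that $X$ meets $\{f<F\}$. Then $\Sigma_j(F)\neq\emptyset$ for large $j$, and (5) gives $\mathcal E_{\Sigma_j}(F)\ge4\pi(1-g)$. By (18),
$$\tfrac12\int\varphi_F(f)\,d\omega\le\mathcal E_X(F)+4\pi(g-1).$$
Let $F\to\infty$ and apply Proposition 5. We obtain
$$4\pi\sum_pk_p=\omega(\mathbb R^n)\le8\pi(\Theta(X)+g-1),$$
with strict inequality unless $X$ is planar. In particular the sum is finite. ∎

**Proof of Theorem 1.** All slices of the flow have genus $g$. By Ilmanen's theorem, $X$ has genus at most $g$ and $\Theta(X)=\Theta$. So Theorems 2 and 3 give (1), (2), (3) and the strictness statement.

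For Ilmanen's slices, the limit in (1) is his measure $\sigma$. His set $Q$ consists of atoms of $\sigma$, so $\#Q\le\sum k_p$. ∎

It remains to justify the assertion that almost every time is good. By Huisken's monotonicity formula [H], for all $t_1<t_2<0$,
$$\int_{t_1}^{t_2}\int_{M_t^{\lambda_j}}\frac{e^{|x|^2/4t}}{-4\pi t}\,\Big|H-\frac{x^\perp}{2t}\Big|^2\,dt\to0.$$
Along a diagonal subsequence, the inner integral tends to zero for almost every $t<0$. For each $t<0$, the area measures of $(-t)^{-1/2}M^{\lambda_j}_t$ converge to $\nu_{-1}$, by [I, Lemma 8]. Hence $t_j=t$ is good for almost every $t$.

## 7. Sharpness

**A finite-time singularity with equality in (2).** Neves [N] constructed flows of $O(2)$-equivariant Lagrangian annuli in $\mathbb C^2$ that become singular at the origin in finite time. In the almost calibrated case, the tangent flow is a pair of transverse multiplicity-one planes [Wo, Theorem 1.1]. Thus $g=0$ and $\Theta=2$.

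By White's regularity theorem [Wh], the convergence is smooth away from the origin. The surface $\Sigma_j\cap\bar B_1$ carries a free circle action, so its Euler characteristic is zero. Its boundary converges smoothly to two unit circles. Gauss–Bonnet then gives $\int_{\Sigma_j\cap B_1}K_j\to-4\pi$. By (16),
$$k_0=2=2(\Theta+g-1).$$

**Equality in Theorem 3 for every genus.** Take a smooth projective curve of genus $g$ and degree $d$, transverse to the hyperplane at infinity. Let $M$ be its affine part, which is a minimal surface. The surfaces $j^{-1}M$ approximate a union of $d$ planes, so $\Theta=d$. Gauss–Bonnet gives
$$\int_M|A|^2=4\pi\big(d-\chi(M)\big)=8\pi(d+g-1).$$
All of this curvature concentrates at the origin, so equality holds in (2).

**Equality in Theorem 2 for every genus.** Take a meromorphic function of degree $d$ with simple poles on a closed Riemann surface of genus $g$, and remove the poles. The resulting proper map to $\mathbb C\subset\mathbb R^n$ is a branched shrinker with $\Theta=d$. The Riemann–Hurwitz formula gives $b=2(d+g-1)$.

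## References

[A] W. K. Allard, *On the first variation of a varifold*, Ann. of Math. 95 (1972).

[BK] R. Bamler and B. Kleiner, *On the multiplicity one conjecture for mean curvature flows of surfaces*, arXiv:2312.02106.

[CL] S.-S. Chern and R. Lashof, *On the total curvature of immersed manifolds*, Amer. J. Math. 79 (1957).

[CM] J. Chen and J. M. S. Ma, *The space of compact self-shrinking solutions to the Lagrangian mean curvature flow in $\mathbb C^2$*, arXiv:1406.6316.

[H] G. Huisken, *Asymptotic behavior for singularities of the mean curvature flow*, J. Differential Geom. 31 (1990).

[Hu] J. Hutchinson, *Second fundamental form for varifolds and the existence of surfaces minimising curvature*, Indiana Univ. Math. J. 35 (1986).

[HW] Y. Han and Z. Wang, *Singularities of mean curvature flow with bounded total curvature I, II*, arXiv:2610.18197 and arXiv:2611.29956.

[I] T. Ilmanen, *Singularities of mean curvature flow of surfaces*, preprint (1995), arXiv:2601.21133.

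[N] A. Neves, *Singularities of Lagrangian mean curvature flow: zero-Maslov class case*, Invent. Math. 168 (2007).

[O] OpenAI, *Uniqueness of tangent flows at the first singular time of embedded surface mean-curvature flow*, preprint (2026), github.com/openai/math.

[SW] A. Sun and Z. Wang, *Compactness of self-shrinkers in $\mathbb R^3$ with fixed genus*, arXiv:1811.05387.

[SWX] A. Sun, Z. Wang and J. Xue, *Multiplicity one for mean curvature flow of surfaces at the first singular time*, arXiv:2612.16874.

[W] L. Wang, *Asymptotic structure of self-shrinkers*, arXiv:1610.04904.

[Wh] B. White, *A local regularity theorem for mean curvature flow*, Ann. of Math. 161 (2005).

[Wo] A. Wood, *Singularities of equivariant Lagrangian mean curvature flow*, arXiv:1910.06122.
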